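\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\ad}{\dim_{\mathrm{A}}}
\newcommand{\qad}{\dim_{\mathrm{qA}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\Fk}{\mathcal{F}_k}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks

\title{The quasi-Assouad dimension of self-conformal sets: \\ a dichotomy and its cause}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

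\maketitle

\vspace{-10mm}
\begin{abstract}
The Assouad spectrum of a self-similar subset of the line is expected to be constant, however badly the pieces overlap. We investigate the same question for non-linear systems. For every exponentially separated analytic iterated function system on the line, with exact overlaps allowed, we prove that either the asymptotically weak separation condition holds and the quasi-Assouad dimension of the attractor equals its Hausdorff dimension, or the quasi-Assouad dimension is $1$. The second alternative occurs for free systems of three M\"obius maps with arbitrarily small Hausdorff dimension.

We also identify what decides between the alternatives. For M\"obius systems with algebraic coefficients and Hausdorff dimension less than $1$, the second one occurs precisely when two non-commuting compositions share a fixed point. The main step is a dimension formula for the projections of arbitrary ergodic measures, which extends theorems of Rapaport and of Jordan and Rapaport.
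\end{abstract}

\section{Assouad type dimensions and overlaps}

Overlaps can make a dynamically defined set much thicker at a few places and scales than it is on average. The Assouad dimension registers this thickening however brief it is. The Assouad spectrum and the quasi-Assouad dimension register it only if it lasts for a definite proportion of the scales. In this article we determine when such lasting thickening happens for self-conformal subsets of the line, under a mild Diophantine hypothesis.

Write $N(E,r)$ for the least number of sets of diameter $r$ which cover a bounded set $E$. For $\theta\in(0,1)$, the Assouad spectrum of Fraser and Yu \cite{Spectraa} is
\[
\ad^\theta F=\inf\Big\{\alpha \ :\ (\exists C>0)\,(\forall\, 0<R<1)\,(\forall x\in F)\ \ N\big(B(x,R)\cap F,R^{1/\theta}\big)\leq C\big(R/R^{1/\theta}\big)^\alpha\Big\}.
\]
If the estimate is demanded with every $r\leq R^{1/\theta}$ in place of $R^{1/\theta}$, one obtains the upper spectrum. Its limit as $\theta\to1$ is the quasi-Assouad dimension $\qad F$ of L\"u and Xi \cite{LuXi}. Demanding it for every $r<R$ gives the Assouad dimension $\ad F$. For bounded $F$ we have
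\[
\hd F\leq\overline{\dim}_{\mathrm{B}}F\leq\ad^\theta F\leq\qad F\leq\ad F,
\]
and the spectrum tends to $\overline{\dim}_{\mathrm{B}}F$ as $\theta\to0$. Fraser, Hare, Hare, Troscheit and Yu \cite{Tale} identified the other end:
\begin{equation}\label{tale}
\lim_{\theta\to1}\ad^\theta F=\qad F.
\end{equation}
The functions which arise as Assouad spectra of general sets were later classified by Rutar \cite{Rutar}.

An \emph{analytic IFS} is a finite family $\Phi=\{f_i\}_{i\in\Lambda}$ of real analytic maps $f_i:[0,1]\to[0,1]$ with $0<|f_i'|<1$ on $[0,1]$. Its attractor is the non-empty compact set $F=\bigcup_i f_i(F)$, and \emph{we always assume that $F$ is not a single point}. Then $\hd F>0$, and the box dimension of $F$ exists and equals $\hd F$, see \cite{Falconer}. For a word $\ii=i_1\cdots i_n$ put $f_\ii=f_{i_1}\circ\cdots\circ f_{i_n}$. Let $\Sg_n=\{f_\ii:\ii\in\Lambda^n\}$ and $\Sg=\bigcup_{n\geq1}\Sg_n$. These are sets of maps, so words which overlap exactly are counted once.

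Let $\|\cdot\|$ be the supremum norm on $[0,1]$. We call $\Phi$ \emph{exponentially separated} if there is $b\geq1$ such that, for all $n$,
\begin{equation}\label{ES}
\|f-g\|\geq2^{-bn}\qquad\text{for all distinct } f,g\in\Sg_n.
\end{equation}
This permits exact overlaps, and it is automatic for M\"obius maps with algebraic coefficients. For its genericity see \cite{BKT}. Finally, let
\[
t_k=\sup_{x\in\mathbb{R}}\#\big\{f\in\Sg\ :\ 2^{-k-1}<\|f'\|\leq2^{-k},\ f(F)\cap B(x,2^{-k})\neq\emptyset\big\}.
\]
The weak separation condition asks that $t_k$ be bounded. Feng's \emph{asymptotically weak separation condition} (AWSC) \cite{Feng} asks only that $t_k\leq2^{o(k)}$.

For the Assouad dimension the picture is complete: $\ad F=\hd F$ under weak separation, and $\ad F=1$ otherwise. This is due to Fraser, Henderson, Olson and Robinson \cite{FHOR} for similarities, and to Angelevska, K\"aenm\"aki and Troscheit \cite{AKT} for conformal maps. For the spectrum, the results we know of concern similarities. Fraser and Yu \cite{Spectrab} deduced from Shmerkin's theorem on $L^q$ dimensions \cite{Shmerkin} that it is constant for exponentially separated self-similar sets without exact overlaps. Barral and Feng \cite{BarralFeng} used the same theorem to verify the AWSC for several classes of self-similar systems. Constancy is expected for all self-similar subsets of the line, see \cite{Survey,Flatness}.

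In the non-linear setting, the dimensions of Bernoulli measures were found by Hochman and Solomyak \cite{HS} for M\"obius maps and by Rapaport \cite{Rapaport} for analytic maps. Usuki \cite{Usuki} discovered that the M\"obius analogue of Shmerkin's theorem can fail when two maps share a fixed point. The route taken for self-similar sets is therefore not available as it stands.

\section{Results}

Our main theorem, proved in Section \ref{stacking}, is a dichotomy for the quasi-Assouad dimension. The AWSC plays the role that weak separation plays for the Assouad dimension.

\begin{thm}\label{main}
Let $F$ be the attractor of an exponentially separated analytic IFS.
\begin{enumerate}
\item If the AWSC holds, then $\ad^\theta F=\qad F=\hd F$ for all $\theta\in(0,1)$.
\item If the AWSC fails, then $\qad F=1$. If moreover $\hd F<1$, then $\ad^\theta F>\hd F$ for all $\theta\in(0,1)$.
\end{enumerate}
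In both cases $\ad^\theta F$ is non-decreasing in $\theta$.
\end{thm}

The first part is elementary, and the content lies in the second. In that case the spectrum runs all the way from the box dimension to the Assouad dimension. There is a simple way to force this behaviour, which needs no separation hypothesis.

\begin{thm}\label{fixed}
Let $F$ be the attractor of an analytic IFS. If two non-commuting maps in $\Sg$ have a common fixed point in $[0,1]$, then $\qad F=1$.
\end{thm}

For algebraic M\"obius systems nothing else can go wrong, and so their quasi-Assouad dimension is completely determined.

\begin{thm}\label{mobius}
Let $F$ be the attractor of an analytic IFS consisting of M\"obius maps with real algebraic coefficients. Then
\[
\qad F=\begin{cases}1&\text{if two non-commuting maps in $\Sg$ have a common fixed point in $[0,1]$,}\\ \hd F&\text{otherwise.}\end{cases}
\]
In the second case the AWSC holds provided $\hd F<1$.
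\end{thm}

Similarities of the line with a common fixed point commute, so algebraic self-similar sets always fall under the second case. This explains why the phenomenon does not appear in the linear theory. For M\"obius maps both cases are easy to arrange.

\begin{cor}\label{examples}
\begin{enumerate}
\item Let $p\geq5$ be prime. The maps
\[
f_1(x)=\frac{x}{p},\qquad f_2(x)=\frac{x}{x+p},\qquad f_3(x)=\frac{x+2}{p}
\]
generate a free semigroup, and their attractor satisfies $\hd F\leq\log3/\log p$ and $\qad F=1$.
\item Every IFS of M\"obius maps sending $[0,1]$ into $(0,1)$ is a limit of systems with rational coefficients for which $\qad F=\hd F$.
\end{enumerate}
\end{cor}

Systems of the shape in the first part were studied by Solomyak \cite{Solomyak} and Usuki \cite{Usuki}. They show that the expected constancy of the spectrum does not extend from self-similar to self-conformal sets, even under exponential separation and without exact overlaps.

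Theorem \ref{mobius} rests on a result about measures. Let $\pi:\Lambda^{\mathbb{N}}\to F$ be the coding map and $\sigma$ the shift. If $\omega$ is distributed according to a $\sigma$-invariant probability measure $\nu$, put
\[
X=\pi(\omega),\qquad Y_n=\pi(\sigma^n\omega),\qquad G_n=f_{\omega_1\cdots\omega_n}\in\Sg_n,
\]
so that $X=G_n(Y_n)$. Writing $H$ for Shannon entropy, and taking logarithms to base $2$, define
\[
h(\nu)=\lim_{n\to\infty}\frac{H(G_n)}{n},\qquad\chi(\nu)=-\int\log|f_{\omega_1}'(Y_1)|\,d\nu.
\]
Without exact overlaps, $h(\nu)$ is the usual entropy of $\nu$. If $\nu$ is ergodic, then $\pi\nu$ is exact dimensional by a theorem of Feng and Hu \cite[Theorem 2.8]{FengHu}.

\begin{thm}\label{ergodic}
Let $\Phi$ be an analytic IFS which satisfies \eqref{ES} for infinitely many $n$, and let $\nu$ be ergodic. Then either $\dim\pi\nu=0$ or
\[
\dim\pi\nu=\min\{1,\,h(\nu)/\chi(\nu)\}.
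\]
\end{thm}

In the absence of exact overlaps, the formula is due to Rapaport \cite{Rapaport} for Bernoulli measures, and to Jordan and Rapaport \cite{JR} for ergodic measures and similarities. The exception cannot be dropped: in Corollary \ref{examples}, every measure on $\{1,2\}^{\mathbb{N}}$ projects to a point mass. These exceptional measures are exactly what decides the dichotomy.

\begin{cor}\label{cause}
In the setting of Theorem \ref{main}, suppose that $\hd F<1$. Then $\qad F=1$ if and only if some ergodic measure $\nu$ satisfies $h(\nu)>0$ and $\dim\pi\nu=0$.
\end{cor}

Two matters are left open. We do not compute the spectrum exactly in the second case of Theorem \ref{main}. We also do not remove hypothesis \eqref{ES}, so the conjecture for \emph{arbitrary} self-similar sets is not settled here. For Bernoulli measures and similarities, separation hypotheses have recently been removed from the dimension formula \cite{KK,OpenAI}. We do not use those results, and the measures we have to deal with need not be Bernoulli.

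\section{Proofs}

\subsection{Entropy growth and small values}

Implicit constants depend only on $\Phi$ unless we say otherwise. A set is $r$-separated if distinct points of it are at distance at least $r$. We use the standard distortion estimates: there are $\rho<1$ and $C_0>1$ such that, for $f\in\Sg_n$ and $x\in[0,1]$,
\begin{equation}\label{distortion}
C_0^{-n}\leq\|f'\|\leq\rho^n,\qquad|f'(x)|\geq\|f'\|/C_0,\qquad|f''(x)|\leq C_0\|f'\|.
\end{equation}
In particular, for $y\in F$ and $t\geq0$ there is a word $\ii$ with $y\in f_\ii(F)$ and $2^{-t}\lesssim\|f_\ii'\|\leq2^{-t}$. The maps in $\Sg$ extend holomorphically, with a common bound, to a fixed complex neighbourhood of $[0,1]$. Hence $\sup_{f\in\Sg}\|f^{(j)}\|<\infty$ for each $j$.

Let $\D_k(x)$ be the half-open dyadic interval of length $2^{-k}$ containing $x$. For a bounded random variable $U$, and a positive integer $m$ which will be clear from the context, put
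\[
H_k(U)=H(\D_k(U)),\qquad e_j(U)=\frac{H_{j+m}(U)-H_j(U)}{m}\in[0,1].
\]
Perturbing $U$ by $O(2^{-k})$, or applying an affine map whose slope has modulus comparable to $1$, changes $H_k(U)$ by $O(1)$. Mutual information is denoted by $I(\cdot\,;\cdot)$.

Our main tool is Hochman's inverse theorem \cite[Theorem 2.7]{Hochman}, of which we need the following consequence. Given $\eps>0$ and $m$, there are $\gamma\in(0,1)$ and $w_0$ with this property: if $w\geq w_0$, and $U,V$ are independent and $[0,1]$-valued with $H_w(U+V)<H_w(U)+\gamma w$, then all but $\eps w$ of the indices $1\leq j\leq w$ satisfy $e_j(U)\geq1-2\eps$ or $e_j(V)\leq2\eps$. We rewrite this as an inequality which can be averaged.

\begin{lma}\label{growth}
Let $C\geq1$ and $\eps>0$. For every sufficiently large $m$ there are $\gamma\in(0,1)$ and $w_0$ such that the following holds. If $w\geq w_0$, if $U,V$ are independent with values in $[-C,C]$, and if $C^{-1}\leq|c|\leq C$, then
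\[
H_w(cU+V)\geq H_w(U)+\gamma\Big(\sum_{j=1}^w\big(1-e_j(U)\big)e_j(V)-\eps w\Big)-O_C(1).
\]
\end{lma}

\begin{proof}
Put $U^*=(cU+C^2)/(2C^2)$ and $V^*=(V+C^2)/(2C^2)$. Passing to these variables changes each entropy by $O_C(1)$ and each $e_j$ by $O_C(1/m)$. Take $\gamma$ and $w_0$ from the inverse theorem with parameters $\eps/10$ and $m$. If $H_w(U^*+V^*)\geq H_w(U^*)+\gamma w$ we are done, because the sum is at most $w$. Otherwise the sum is at most $3\eps w/10+O_C(w/m)\leq\eps w$, and it suffices to note that $H_w(U^*+V^*)\geq H_w(U^*)-O(1)$ by concavity.
\end{proof}

Next we pass from separation in norm to separation at a point. The use of Taylor expansions on a small cylinder is in the spirit of \cite{Rapaport}. Put
\[
Z_n(B)=\big\{y\in F\ :\ |g_1(y)-g_2(y)|\leq2^{-Bn}\text{ for some distinct }g_1,g_2\in\Sg_n\big\}.
\]

\begin{lma}\label{small}
There is $C_1=C_1(\Phi,b)$ such that for every $A\in\mathbb{N}$ there is $B\in\mathbb{N}$ with the following property. If $n$ is large and \eqref{ES} holds at length $2n$ or $2n+1$, then $Z_n(B)$ can be covered by $2^{C_1n}$ intervals of length $2^{-An}$.
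\end{lma}

\begin{proof}
Fix distinct $g_1,g_2\in\Sg_n$ and let $\varphi=g_1-g_2$. Given $y\in F$, choose $\ii$ with $y\in f_\ii(F)$, of length $n$ or $n+1$ according to the length at which \eqref{ES} holds. By analyticity $g_1f_\ii\neq g_2f_\ii$. Hence $|\varphi|\geq2^{-3bn}$ at some point within $\rho^n$ of $y$. Fix $l$ with $\rho^l<2^{-3b-1}$. For large $n$, Taylor's theorem gives
\[
\max_{0\leq j<l}|\varphi^{(j)}(y)|\geq2^{-3bn}/4.
\]
Divide $[0,1]$ into $\lceil2^{5bn}\rceil$ equal intervals. On each one which meets $F$ there is $j<l$ such that $|\varphi^{(j)}|\geq2^{-4bn}$ throughout the interval.

Suppose such an interval contains $j+1$ points which are $2^{-An-1}$-separated and at which $|\varphi|\leq2^{-Bn}$. The divided difference of $\varphi$ at these points has modulus at most $(j+1)2^{-Bn+j(An+1)}$, and it equals $\varphi^{(j)}(\xi)/j!$ for some $\xi$ in the interval. This is impossible for large $n$ if $B>4b+lA+1$. So the part of the interval where $|\varphi|\leq2^{-Bn}$ is covered by $l$ intervals of length $2^{-An}$. It remains to sum over the intervals and over the at most $(\#\Lambda)^{2n}$ pairs $g_1,g_2$.
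\end{proof}

\subsection{From many overlaps to an ergodic measure}

\begin{lma}\label{measure}
If the AWSC fails, then there are $\beta>0$ and an ergodic measure $\nu$ such that $H(G_n\mid X)\geq\beta n$ for all $n$.
\end{lma}

\begin{proof}
For an invariant measure $\nu$ let $a_n(\nu)=H(G_n\mid X)$. This is subadditive in $n$, because $Y_n=G_n^{-1}(X)$. So $a(\nu)=\lim a_n(\nu)/n=\inf a_n(\nu)/n$ exists.

The conditional entropy of a finitely valued variable, given a real one, is upper semicontinuous under weak convergence of the joint law, since mutual information is lower semicontinuous. Hence $a$ is upper semicontinuous. It is also convex, because the value of $a_n$ at a mixture of two measures exceeds the corresponding average by at most $1$. By Bauer's maximum principle $a$ attains its maximum at an ergodic measure. It therefore suffices to find an invariant $\nu$ with $a(\nu)>0$.

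Represent each of the maps counted by $t_k$ by a word. These words have length comparable to $k$. By pigeonholing the length we find $\beta>0$ and, for arbitrarily large $N$, a set of at least $2^{\beta N}$ words of length $N$ with the following properties. They give distinct maps $f$, the norms $\|f'\|$ all lie in some $(2^{-k-1},2^{-k}]$, and the sets $f(F)$ all meet one ball of radius $2^{-k}$. Let $\omega$ consist of a uniformly chosen word from this set followed by a fixed tail. Let $J$ be independent and uniform on $\{0,\dots,N-1\}$. Along a subsequence of $N$, the law of $\sigma^J\omega$ converges to an invariant measure $\nu$.

Here $X$ is confined to an interval of length $O(2^{-k})$. So $G_j$ determines $Y_j$ up to an error $O(2^{-k}/\|G_j'\|)=O(\rho^{N-j})$. Choose a function $\widetilde Y_j$ of $G_j$ which is this close to $Y_j$. Fix $n$ and put $G_{j,j+n}=f_{\omega_{j+1}\cdots\omega_{j+n}}$. Then
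\[
H(G_{j+n})\leq H(G_j)+H(G_{j,j+n}\mid\widetilde Y_j).
\]
Sum this along each residue class modulo $n$, and use $H(G_N)\geq\beta N$. We obtain
\[
H(G_{J,J+n}\mid\widetilde Y_J)\geq\frac1N\sum_{j<N}H(G_{j,j+n}\mid\widetilde Y_j)\geq\beta n-O(n^2/N).
\]
The law of $(G_{J,J+n},\widetilde Y_J)$ converges to the law of $(G_n,X)$ under $\nu$. Upper semicontinuity gives $a_n(\nu)\geq\beta n$.
\end{proof}

\subsection{Stacking overlaps: proofs of Theorems \ref{main} and \ref{fixed}}\label{stacking}

The idea is to take a piece of $F$ which almost realises the quasi-Assouad dimension, and to apply to it a large family of overlapping maps. Up to negligible errors the result is a sumset inside $F$. We are free to shrink the piece first. This lets us match the scales at which it has room to grow with the scales at which the maps separate.

\begin{prop}\label{stack}
Let $F$ be the attractor of an analytic IFS. Suppose there are $\beta>0$ and $B\in\mathbb{N}$ such that, for every large $n$, there are points $x,y\in F$ and a set $\mathcal{A}\subseteq\Sg_1\cup\dots\cup\Sg_n$ with the following properties:
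\begin{enumerate}
\item $\#\mathcal{A}\geq2^{\beta n}$, and $x\in g(F)$ for every $g\in\mathcal{A}$;
\item $|g_1(y)-g_2(y)|\geq2^{-Bn}$ for all distinct $g_1,g_2\in\mathcal{A}$.
\end{enumerate}
Then $\qad F=1$.
\end{prop}

\begin{proof}
Suppose that $\kappa=\qad F<1$, and put $\eps=\beta(1-\kappa)/(4B)$. Take $m$ and $\gamma$ from Lemma \ref{growth}, applied with this $\eps$ and a large constant $C$ depending only on $\Phi$. Fix $0<\eta<\min\{\kappa,\gamma\eps\}$.

By \eqref{tale} there is $\theta\in(1/2,1)$ with $\ad^\theta F>\kappa-\eta$. Hence there are arbitrarily large integers $u$ and $v=u+w$, with $(1-\theta)v/2\leq w\leq u$, and a $2^{-v}$-separated set $E\subseteq F$ of diameter at most $2^{-u}$ with $\#E=\lceil2^{(\kappa-\eta)w}\rceil$. Fix $z_0\in E$, let $z$ be uniform in $E$, and put $U=2^u(z-z_0)$. Then
\begin{equation}\label{room}
H_w(U)=\log\#E\geq(\kappa-\eta)w,\qquad\sum_{j=1}^w\big(1-e_j(U)\big)\geq w-\log\#E\geq(1-\kappa)w.
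\end{equation}

Let $n=Av$, where $A\geq\max\{2,10/\beta\}$ is a fixed integer, and take $x,y,\mathcal{A}$ from the hypothesis. By \eqref{distortion} and pigeonholing, there are a number $a$ with $C_0^{-n-1}\leq|a|\leq1$ and a set $\mathcal{A}'\subseteq\mathcal{A}$ such that
\[
\#\mathcal{A}'\gtrsim2^{\beta n-v}/n\qquad\text{and}\qquad|g'(y)/a-1|\leq2^{-v}\quad\text{for all }g\in\mathcal{A}'.
\]
Let $g$ be uniform in $\mathcal{A}'$ and independent of $z$, and put $T=(g(y)-x)/a$. Then $T=O(1)$, and its values are $2^{-Bn}$-separated. For $1\leq j\leq w$ and large $v$, telescoping gives
\[
\sum_{k=2v}^{Bn}e_{k+j}(T)\geq H_{Bn}(T)-H_{3v+m}(T)\geq\beta n-4v-m-O(\log n)\geq\beta n/2.
\]
Together with \eqref{room}, this yields $k\in[2v,Bn]$ such that $\sum_{j=1}^w(1-e_j(U))e_{k+j}(T)\geq2\eps w$.

Now $e_{k+j}(T)$ is the average of $e_j(V)$, where $V$ is the fractional part of $2^kT$ conditioned on the value of $\D_k(T)$. So we may condition $g$ on one value of $\D_k(T)$ in such a way that
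\[
\sum_{j=1}^w\big(1-e_j(U)\big)e_j(V)\geq2\eps w.
\]

Choose a word $\ii$ with $y\in f_\ii(F)$ and $2^{u-k}\lesssim\|f_\ii'\|\leq2^{u-k}$. Put $c=2^{k-u}f_\ii'(z_0)$, so that $|c|$ is comparable to $1$. Since $w\leq u$, we have
\[
f_\ii(z)=f_\ii(z_0)+2^{-k}\big(cU+O(2^{-w})\big)\qquad\text{and}\qquad|f_\ii(z)-y|\leq2^{u-k}.
\]
Expanding $g$ about $y$ gives
\[
g(f_\ii(z))=g(y)+a\big(f_\ii(z)-y\big)+O\big(|a|(2^{-v+u-k}+2^{2u-2k})\big).
\]
As $k\geq2v$, it follows that for a non-random number $x_*$,
\[
g(f_\ii(z))=x_*+a2^{-k}\big(cU+V+O(2^{-w})\big).
\]
All these points belong to $F$ and lie in a ball of radius $R$ comparable to $|a|2^{-k}$. By Lemma \ref{growth}, the number of sets of diameter $r=R2^{-w}$ needed to cover them is
\[
\gtrsim2^{H_w(cU+V)}\gtrsim2^{(\kappa-\eta+\gamma\eps)w}=(R/r)^{\kappa-\eta+\gamma\eps}.
\]
Finally, $\log(1/R)$ is at most a constant multiple of $w$, where the constant depends on $\Phi,A,B,\theta$ but not on $v$. Thus $r\leq R^{1/\theta'}$ for a fixed $\theta'<1$. Letting $v\to\infty$ gives $\qad F\geq\kappa-\eta+\gamma\eps>\kappa$, a contradiction.
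\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s=\hd F$, and let $N(u,v)=\sup_xN(B(x,2^{-u})\cap F,2^{-v})$ for $0\leq u\leq v$.

A ball of radius $2^{-u}$ meets $O(t_{\lceil u\rceil}+\dots+t_{\lceil u\rceil+O(1)})$ of the sets $f(F)$ with $2^{-u}\lesssim\|f'\|\leq2^{-u}$, and sets of this kind cover $F$. So the AWSC gives $N(u,v)\leq2^{o(u)}N(F,2^{u-v})$. Hence $\ad^\theta F=s$ for all $\theta$, and the first part follows from \eqref{tale}.

Suppose the AWSC fails. By Lemma \ref{measure}, for every $n$ some point $x$ lies in $g(F)$ for at least $2^{\beta n}$ maps $g\in\Sg_n$. Apply Lemma \ref{small} with $A>C_1/s$. For large $n$ the set $F$ cannot be covered by $2^{C_1n}$ intervals of length $2^{-An}$, so there is $y\in F\setminus Z_n(B)$. Proposition \ref{stack} now gives $\qad F=1$.

For the remaining claims, note that for $t\geq0$,
\[
N(u+t,v+t)\gtrsim N(u,v),\qquad N(u,v+t)\gtrsim N(u,v)\,N(F,2^{-t}).
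\]
The first estimate follows by applying a map with $\|f'\|$ comparable to $2^{-t}$. For the second, take a maximal $3\cdot2^{-v}$-separated subset of the ball, and place through each of its points a set $f(F)$ with $2^{-v}\lesssim\|f'\|\leq2^{-v}$. The first estimate shows that the spectrum is non-decreasing. The second shows that
\[
\frac{1-\theta}{\theta}\big(\ad^\theta F-s\big)\geq\frac{1-\theta_0}{\theta_0}\big(\ad^{\theta_0}F-s\big)\qquad\text{for }0<\theta<\theta_0<1.
\]
If $s<1=\qad F$, then by \eqref{tale} the right-hand side is positive for all $\theta_0$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $f,g\in\Sg$ be non-commuting maps which fix $x$. Then $x\in F$. The maps $P=fg$ and $Q=gf$ are distinct, fix $x$, and have the same derivative $\lambda$ there. By Koenigs' theorem there is an analytic coordinate $z$, centred at $x$, in which
\[
P(z)=\lambda z,\qquad Q(z)=\lambda z\big(1+cz^d+O(z^{d+1})\big),\qquad c\neq0,\quad d\geq1.
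\]
Passing to $P^l$ and $Q^l$ multiplies $c$ by $1+\lambda^d+\dots+\lambda^{d(l-1)}\neq0$. So we may assume that $0<\lambda\leq1/40$. Put $\psi(z)=\ln(Q(z)/(\lambda z))$. On a small neighbourhood of $0$ we have
\[
\lambda/2\leq Q(z)/z\leq2\lambda,\qquad|cz^d|/2\leq|\psi(z)|\leq2|cz^d|.
\]
Since $F$ has no isolated points, there is $y\in F$ whose coordinate $z_0\neq0$ lies in this neighbourhood.

Given $(\tau_1,\dots,\tau_n)\in\{0,1\}^n$, let $z_i=P(z_{i-1})$ if $\tau_i=0$, and $z_i=Q(z_{i-1})$ if $\tau_i=1$. Then
\[
\ln\frac{z_n}{\lambda^nz_0}=\sum_{i=1}^n\tau_i\,\psi(z_{i-1}).
\]
If two sequences first differ at index $i$, then the corresponding sums differ by at least
\[
|cz_{i-1}^d|\Big(\frac12-4\sum_{t\geq1}(2\lambda)^t\Big)\geq\frac{|cz_{i-1}^d|}{4}.
\]
As $|z_i|\geq(\lambda/2)^i|z_0|$, the $2^n$ compositions of $n$ maps from $\{P,Q\}$ take values at $y$ which are $2^{-B'n}$-separated, for some $B'$ independent of $n$. All of them fix $x$, so Proposition \ref{stack} applies.
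\end{proof}

\subsection{Ergodic measures: proofs of Theorem \ref{ergodic} and Corollary \ref{cause}}

Fix an ergodic measure $\nu$, and write $h=h(\nu)$, $\chi=\chi(\nu)$ and $\alpha=\dim\pi\nu$. Exact dimensionality gives
\[
-\tfrac1k\log\pi\nu(\D_k(X))\to\alpha\quad\text{almost surely},\qquad H_k(X)=\alpha k+o(k).
\]
By the ergodic theorem and \eqref{distortion}, $-\frac1n\log\|G_n'\|\to\chi$ almost surely and boundedly. Therefore
\begin{equation}\label{coarse}
H\big(\D_{\lfloor\chi n\rfloor}(X)\mid G_n\big)=o(n),
\end{equation}
and so $\alpha\leq\min\{1,h/\chi\}$.

Let $h_\sigma$ be the entropy of $\nu$ under the shift. A block of $n$ letters has entropy $nh_\sigma+o(n)$. Its conditional entropy is at least $nh_\sigma$ given all later letters, and also given all earlier letters. Hence
\begin{equation}\label{indep}
I(G_n;Y_n)=o(n),\qquad\sup_jI(\omega_1\cdots\omega_j\,;\,\omega_{j+1}\cdots\omega_{j+n})=o(n).
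\end{equation}
This is our only substitute for independence.

For discrete random variables, let $p(A\mid B)$ denote the conditional probability of the observed value of $A$ given the observed value of $B$. The next lemma says that $\pi\nu$ has uniform entropy dimension, as Hochman \cite{Hochman} proved for self-similar measures.

\begin{lma}\label{uniform}
Let $\eps>0$, let $m$ be sufficiently large, and put $\iota_k=-\log p(\D_{k+m}(X)\mid\D_k(X))$. Then
\[
\limsup_{K\to\infty}\frac1K\sum_{k=1}^K\E|\iota_k-\alpha m|\leq4\eps m.
\]
\end{lma}

\begin{proof}
We have $\iota_k\geq0$ and $\frac1K\sum_{k\leq K}\E\iota_k\to\alpha m$. So it suffices to show that the average of $\Prob(\iota_k<(\alpha-\eps)m)$ over $k\leq K$ is at most $\eps$. We use two elementary facts, valid for $t>0$. First,
\begin{equation}\label{fact}
\Prob\big(p(A\mid B,C)<t\,p(A\mid B)\big)\leq t.
\end{equation}
Secondly, if $A$ takes at most $L$ values given $B$, then $\Prob(p(A\mid B)<t)\leq Lt$.

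Let $\tau_k$ be the least $j$ with $\|G_j'\|\leq2^{-k}$, and put $W=\omega_1\cdots\omega_{\tau_k}$. Given $W$, the interval $\D_k(X)$ takes at most two values. Given $W$ and $\D_{k+m}(X)$, the interval $\D_m(Y_{\tau_k})$ takes $O(1)$ values. Take $t=2^{-\eps m/6}$. Outside an event of probability $O(t)$,
\[
2^{-\iota_k}\leq t^{-1}p\big(\D_{k+m}(X)\mid\D_k(X),W\big)\leq t^{-2}p\big(\D_{k+m}(X)\mid W\big)\leq t^{-3}p\big(\D_m(Y_{\tau_k})\mid W\big).
\]
Let $E_j$ be the event that $p(\D_m(Y_j)\mid\omega_1\cdots\omega_j)>2^{-(\alpha-\eps/2)m}$. We have $\tau_K=O(K)$, and each $j$ equals $\tau_k$ for $O(1)$ values of $k$. So the average in question is $O(t+\sup_j\Prob(E_j))$.

It remains to show that $\sup_j\Prob(E_j)\to0$ as $m\to\infty$. The interval $\D_m(Y_j)$ is determined, up to $O(1)$ choices, by the $O(m)$ letters following $\omega_j$. By \eqref{indep}, the variable
\[
\log\frac{p(\D_m(Y_j)\mid\omega_1\cdots\omega_j)}{p(\D_m(Y_j))}
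\]
therefore has mean $o(m)$, uniformly in $j$. Its negative part has mean $O(1)$ by \eqref{fact}. So it exceeds $\eps m/4$ with probability $o(1)$. Since $Y_j$ has law $\pi\nu$, we also have $p(\D_m(Y_j))\leq2^{-(\alpha-\eps/4)m}$ with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ergodic}]
Suppose for a contradiction that $0<\alpha<1$ and $\delta=h-\alpha\chi>0$. Apply Lemma \ref{small} with $A>2C_1/\alpha$, and let $n\to\infty$ through values to which it applies. Exact dimensionality gives $\pi\nu(Z_n(B))\to0$. Put
\[
K=(B+1)n,\qquad\delta'=\frac{\delta}{B+1},\qquad\eps=\frac{(1-\alpha)\delta'}{10}.
\]
Fix $m$ large enough for Lemmas \ref{growth} and \ref{uniform}, let $\gamma$ be given by Lemma \ref{growth}, and fix a large $w$. Below, $o(\cdot)$ refers to $n\to\infty$ with these parameters fixed, while $O(1)$ depends only on $\Phi$. We write $\avg$ for the average over $w\leq k<K$.

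\medskip\noindent\emph{Step 1: entropy at the ends of the range.}
Write $G=G_n$ and $Y=Y_n$, and put
\[
D=\lfloor-\log\|G'\|\rfloor,\qquad X^k=\D_{D+k}(X),\qquad Y^k=\D_k(Y).
\]
Note that $X^k$ determines $D$. Since $\E|D-\chi n|=o(n)$ and $H(D)=O(\log n)$, we have $H(X^k)=\alpha(\chi n+k)+o(n)$ for $k=0$ and $k=K$. Telescoping gives
\begin{equation}\label{flat}
\avg H(X^{k+w}\mid X^k)=\alpha w+o(1),\qquad\avg H(Y^{k+w}\mid Y^k)=\alpha w+o(1).
\end{equation}
On the event $Y\notin Z_n(B)$, the pair $(X^K,Y^K)$ determines $G$. Hence, by \eqref{indep},
\[
H(X^K,Y^K)\geq H(G,Y^K)-o(n)=hn+\alpha K-o(n).
\]
On the other hand, $H(X^0,Y^0)=\alpha\chi n+o(n)$. Let $c$ be $2^DG'(Y)$ rounded to a multiple of $2^{-w}$. Its entropy is $O(w)=o(n)$, so telescoping again gives
\begin{equation}\label{excess}
\avg H(X^{k+w},Y^{k+w}\mid X^k,Y^k,c)\geq(\alpha+\delta')w-o(1).
\end{equation}

\medskip\noindent\emph{Step 2: linearisation.}
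Let $y_k$ be the left endpoint of $Y^k$. Put
\[
T_k=2^{D+k}G(y_k),\qquad U_k=2^k(Y-y_k),
\]
and let $c_k$ be $2^DG'(y_k)$ rounded to a multiple of $2^{-w}$. By \eqref{distortion}, $|c_k|$ is comparable to $1$, and for $k\geq w$ we have $c_k=c+O(2^{-w})$ and
\begin{equation}\label{linear}
2^{D+k}X=T_k+c_kU_k+O(2^{-w}).
\end{equation}
Let $\Fk=(Y^k,D,c_k,\lfloor T_k\rfloor)$. Both $\Fk$ and $T_k$ are functions of $(G,Y^k)$. Given $(X^k,Y^k,c)$, the variable $\Fk$ takes $O(1)$ values. Given $\Fk$, $Y^{k+w}$ and $\D_w(T_k)$, the interval $X^{k+w}$ takes $O(1)$ values, by \eqref{linear}. Therefore
\[
H(X^{k+w},Y^{k+w}\mid X^k,Y^k,c)\leq H(Y^{k+w}\mid Y^k)+H(\D_w(T_k)\mid\Fk)+O(1).
\]
Comparing \eqref{flat} and \eqref{excess}, we obtain
\begin{equation}\label{active}
\avg H(\D_w(T_k)\mid\Fk)\geq\delta'w-O(1).
\end{equation}

\medskip\noindent\emph{Step 3: decoupling.}
By the chain rule and \eqref{indep},
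\[
\sum_{k<K}I(G;Y^{k+w}\mid Y^k)\leq w\,I(G;Y)=o(n).
\]
Let $U_k^*$ be a random variable whose law given $(G,Y^k)$ is the law of $U_k$ given $Y^k$. By Pinsker's inequality, the total variation distance between the laws of $(G,Y^k,\D_w(U_k))$ and $(G,Y^k,\D_w(U_k^*))$ is $o(1)$ on average over $k$.

Round $U_k$ and $U_k^*$ down to multiples of $2^{-w}$; this changes the entropies below by $O(1)$. Given $\Fk$, the variables involved take $O(2^w)$ values, a bound independent of $n$. Their conditional entropies are therefore uniformly continuous in total variation. Since $X^k$ takes $O(1)$ values given $\Fk$, we deduce from \eqref{flat} and \eqref{linear} that
\begin{equation}\label{decoupled}
\alpha w\geq\avg H(X^{k+w}\mid\Fk)-O(1)\geq\avg H\big(\D_w(T_k+c_kU_k^*)\mid\Fk\big)-O(1).
\end{equation}

\medskip\noindent\emph{Step 4: growth.}
Conditionally on $\Fk$, the variables $U_k^*$ and $V_k=T_k-\lfloor T_k\rfloor$ are independent and $c_k$ is constant. Let $e_j(U_k^*)$ and $e_j(V_k)$ be computed for these conditional laws. Since $Y$ has the same law as $X$, Lemma \ref{uniform} and Jensen's inequality give
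\[
\avg\E\sum_{j=1}^w|e_j(U_k^*)-\alpha|\leq4\eps w+o(1).
\]
Also $\sum_{j=1}^we_j(V_k)\geq H_w(V_k)-m$. Using \eqref{active} and the inequality
\[
\big(1-e_j(U_k^*)\big)e_j(V_k)\geq(1-\alpha)e_j(V_k)-|e_j(U_k^*)-\alpha|,
\]
we find that
\[
\avg\E\sum_{j=1}^w\big(1-e_j(U_k^*)\big)e_j(V_k)\geq(1-\alpha)\delta'w-4\eps w-m-O(1)=6\eps w-m-O(1).
\]
Apply Lemma \ref{growth} for each value of $\Fk$ and take the average. The average of $\E H_w(U_k^*)$ is $\alpha w+o(1)$ by \eqref{flat}. So \eqref{decoupled} gives
\[
\alpha w\geq\alpha w+5\gamma\eps w-m-O(1).
\]
This is false if $w$ was chosen large enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cause}]
By Theorem \ref{main}, $\qad F=1$ if and only if the AWSC fails. If it fails, take $\nu$ and $\beta$ from Lemma \ref{measure}. By \eqref{coarse},
\[
\beta n\leq H\big(G_n\mid\D_{\lfloor\chi n\rfloor}(X)\big)=H(G_n)-H_{\lfloor\chi n\rfloor}(X)+o(n)=(h-\alpha\chi)n+o(n).
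\]
So $h>0$ and $\alpha<h/\chi$. Since also $\alpha\leq\hd F<1$, Theorem \ref{ergodic} forces $\alpha=0$.

Conversely, suppose that the AWSC holds and $\alpha=0$, and fix an integer $L\geq\log C_0$. Given $\D_{Ln}(X)$, the map $G_n$ takes at most $t_0+\dots+t_{Ln}=2^{o(n)}$ values. Hence $H(G_n)\leq H_{Ln}(X)+o(n)=o(n)$, and $h=0$.
\end{proof}

\subsection{Finding the fixed point: proof of Theorem \ref{mobius}}

Represent the maps of $\Phi$ by matrices whose entries are algebraic integers in one number field. If $g_1\neq g_2$ belong to $\Sg_l$ with $l\leq n$, then
\[
g_1-g_2=\frac{P}{Q_1Q_2},
\]
where $|Q_1Q_2|\leq2^{O(n)}$ on $[0,1]$, and $P$ is a non-zero polynomial of degree at most $2$. The coefficients of $P$ are algebraic integers, all of whose conjugates have modulus at most $2^{O(n)}$. Taking norms shows that each non-zero coefficient has modulus at least $2^{-O(n)}$. In particular $\Phi$ is exponentially separated.

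\begin{lma}\label{gap}
There is $B\in\mathbb{N}$ such that every transcendental $y\in[0,1]$ has the following property. For infinitely many $n$, we have $|g_1(y)-g_2(y)|\geq2^{-Bl}$ whenever $n/2\leq l\leq n$ and $g_1,g_2\in\Sg_l$ are distinct.
\end{lma}

\begin{proof}
Let $R_n$ be the set of complex roots of all the polynomials $P$ above with $l\leq n$. These sets increase with $n$. Their elements have bounded degree and logarithmic height $O(n)$. By Liouville's inequality \cite[Theorem 1.5.21]{BG}, there is $L\geq1$ such that $R_n$ is $2^{-Ln}$-separated.

Suppose that for every large $n$ some $z_n\in R_n$ lies within $2^{-2Ln}$ of $y$. Then $|z_n-z_{n+1}|<2^{-L(n+1)}$ for large $n$. So $z_n$ is eventually constant, and equal to $y$, which is absurd. Hence for infinitely many $n$ every point of $R_n$ is at distance at least $2^{-2Ln}$ from $y$. For these $n$, factorising $P$ gives $|g_1(y)-g_2(y)|\geq2^{-O(n)}$.
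\end{proof}

The first case of Theorem \ref{mobius} is Theorem \ref{fixed}, and the second is trivial if $\hd F=1$. By Theorem \ref{main} and Corollary \ref{cause}, it remains to prove the following: if $\nu$ is ergodic with $h=h(\nu)>0$ and $\dim\pi\nu=0$, then two non-commuting maps in $\Sg$ share a fixed point in $[0,1]$.

Pass to the two-sided shift. For integers $i<j$ put $Y_j=\pi(\omega_{j+1}\omega_{j+2}\cdots)$ and $G_{i,j}=f_{\omega_{i+1}\cdots\omega_j}$, so that $Y_i=G_{i,j}(Y_j)$.

We first show that $\pi\nu$ has an atom. Suppose it does not, so that $Y_0$ is almost surely transcendental. Fix $\eps>0$. Since $\dim\pi\nu=0$, Egorov's theorem provides a set $E$ with $\pi\nu(E)>0$ which meets at most $2^{\eps l}$ dyadic intervals of length $2^{-Bl}$, for all large $l$. By the ergodic theorem, almost surely for every large $n$ there is $l\in[n/2,n]$ with $Y_{-l}\in E$.

Call a time $j$ \emph{good} if there is $l\in[l_0,l_1]$ such that $Y_{j-l}\in E$ and the points $g(Y_j)$, for $g\in\Sg_l$, are distinct and $2^{-Bl}$-separated. Choose $l_0$ large. By Lemma \ref{gap} we can then choose $l_1$ so that each time is good with probability at least $1-\eps$. At a good time $j$, the point $Y_j$, the length $l$ and the interval $\D_{Bl}(Y_{j-l})$ determine $G_{j-l,j}$, and therefore also $Y_{j-l}$.

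We now encode $G_N$, given $Y_N$, by working backwards from $j=N$ until we reach $0$. If $j\geq l_1$ is good, we record the least admissible $l$ and the interval $\D_{Bl}(Y_{j-l})$, and move to $j-l$. Otherwise we record $\omega_j$ and move to $j-1$. In a prefix code, a step of the first kind costs $\eps l+O(\log l)\leq2\eps l$ bits. A step of the second kind costs $O(1)$ bits, and the expected number of such steps is at most $\eps N+l_1$. Hence
\[
H(G_N\mid Y_N)=O(\eps N+l_1).
\]
By \eqref{indep} the left-hand side is $hN+o(N)$. So $h=O(\eps)$ for every $\eps>0$, a contradiction.

Let $y$ be an atom of $\pi\nu$. The times $j$ with $Y_j=y$ almost surely cut $\omega$ into finite words, which we call loops. The map associated with each loop fixes $y$. Suppose that all these maps commute. Given $\eps>0$, choose $L$ so that a given letter of $\omega$ lies in a loop longer than $L$ with probability at most $\eps$. Then $G_N$ is determined by three pieces of data:
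\begin{enumerate}
\item the incomplete loops at the two ends of $\omega_1\cdots\omega_N$;
\item the list of the complete loops longer than $L$;
\item the number of occurrences of each loop of length at most $L$.
\end{enumerate}
The words in the first two items have expected total length at most $\eps N+2L$, and the third item takes only polynomially many values in $N$. So $H(G_N)=O(\eps N)+o(N)$, which again contradicts $h>0$. Hence two of the maps fixing $y$ do not commute.\qed

\subsection{Examples: proof of Corollary \ref{examples}}

Both parts use reduction modulo a prime $p$. Suppose the maps $f_i$ are given by integer matrices $M_i$ whose reductions have rank one, and that no image of a reduction is the kernel of a reduction. Then every product $M_\ii$ reduces to a matrix of rank one and non-zero trace. Its image is that of the first factor, and its kernel is that of the last.

For the first part, the three maps have derivative at most $1/p$, which gives the bound on $\hd F$. The maps $f_1$ and $f_2$ fix $0$ and do not commute, so $\qad F=1$ by Theorem \ref{fixed}. The matrices are
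\[
\begin{pmatrix}1&0\\0&p\end{pmatrix},\qquad\begin{pmatrix}1&0\\1&p\end{pmatrix},\qquad\begin{pmatrix}1&2\\0&p\end{pmatrix}.
\]
Modulo $p$, their images are spanned by $(1,0)$, $(1,1)$, $(1,0)$, and their kernels by $(0,1)$, $(0,1)$, $(-2,1)$. As $p\geq5$, the observation above applies.

If $f_\ii=f_\jj$, then $M_\ii$ and $M_\jj$ are proportional and non-zero modulo $p$, so their reductions have the same image. Thus the first letters of $\ii$ and $\jj$ are both $2$, or both lie in $\{1,3\}$. Since $f_1$ and $f_3$ have disjoint ranges, the first letters agree. Cancelling them and repeating gives $\ii=\jj$.

For the second part, let the given maps have real matrices $A_i$. Fix a prime $p\geq2\#\Lambda$, and choose rank one matrices over $\mathbb{F}_p$, one for each $i$, whose images and kernels are $2\#\Lambda$ distinct lines. Lift them to integer matrices $M_i$ within a bounded distance of $tA_i$. For large $t$ these define an analytic IFS, which converges to the given one as $t\to\infty$.

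By Hensel's lemma, each $M_\ii$ has two eigenlines over $\mathbb{Q}_p$. One of them, $L^+(\ii)$, reduces to the image of the first factor. The other, $L^-(\ii)$, reduces to the kernel of the last factor. Hence $L^+(\ii)\neq L^-(\jj)$ for all words $\ii,\jj$. Moreover,
\[
L^+(i_1\cdots i_n)=M_{i_1}L^+(i_2\cdots i_ni_1),\qquad M_{i_n}L^-(i_1\cdots i_n)=L^-(i_ni_1\cdots i_{n-1}).
\]
By induction, $L^+(\ii)$ determines the sequence $\ii\ii\ii\cdots$, and $L^-(\ii)$ determines the sequence $\cdots\ii\ii\ii$.

If $f_\ii$ and $f_\jj$ share a fixed point, then their matrices share an eigenline defined over the algebraic numbers. So $L^+(\ii)=L^+(\jj)$ or $L^-(\ii)=L^-(\jj)$. In either case $\ii$ and $\jj$ are powers of one word, and the two maps commute. Theorem \ref{mobius} now gives $\qad F=\hd F$.\qed

\end{document}
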